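# The threshold for stability of weak clique saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korándi and Sudakov asked for which $p$ the weak $K_s$-saturation number of $G(n,p)$ equals that of $K_n$. The exponent of the threshold was known only for $s=3$. We prove that for every $s\ge3$ the threshold is $n^{-1/s}$ up to a polylogarithmic factor. For $s=3$ we determine it up to a constant factor.

## 1. Introduction

Fix $s\ge 3$ and put $d=s-2$. A *closing step* adds to a graph an edge that completes a copy of $K_s$. A graph *activates* every graph obtained from it by closing steps, and it *percolates* if it activates the complete graph on its vertex set. The weak saturation number $\operatorname{wsat}(G,K_s)$ is the least number of edges in a spanning subgraph that activates $G$. By the theorem of Lovász, Frankl, Kalai and Alon [17, 11, 15, 1],
$$\operatorname{wsat}(K_n,K_s)=t(n):=dn-\binom{d+1}2 .$$
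Call an $n$-vertex graph $G$ *stable* if $\operatorname{wsat}(G,K_s)=t(n)$.

### Previous results

Korándi and Sudakov [16] proved that $G(n,p)$ is stable with high probability (whp) for constant $p$, and asked for the range of $p$ in which this holds. Diskin, Hoshen, Korándi, Sudakov and Zhukovskii [9] extended the theorem to hypergraphs and raised the threshold question again.

Bidgoli, Mohammadian, Tayfeh-Rezaie and Zhukovskii [4] proved that stability has a threshold $p_s$: it holds whp for $p\gg p_s$ and fails whp for $p\ll p_s$. They showed that
$$n^{-2/(s+1)+o(1)}\le p_s\le n^{-1/(2s-3)+o(1)} .$$
To my knowledge these are the best previous bounds for every $s\geq4$.

For triangles, Cohen Antonir, Peled, Shapira, Tyomkyn and Zhukovskii [8] proved that whp a spanning tree activates $G(n,p)$ if $p\ge(1+\varepsilon)n^{-1/3}$, and that none does if $p<n^{-1/3-\varepsilon}$. Their lower bound uses the fundamental group of the clique complex. For $p<(2^{-7/3}-\varepsilon)n^{-1/3}$ they excluded trees of diameter at most $n^{1/18-\varepsilon}$.

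### New results

**Theorem 1.1.** Fix $s\ge3$.

- (a) If $pn^{1/s}\to\infty$, then whp $G(n,p)$ is stable.
- (b) If $p\le n^{-1/s}(\log n)^{-3s-3}$, then whp $G(n,p)$ is not stable.

In particular, $p_s=n^{-1/s+o(1)}$.

**Theorem 1.2.** Let $s=3$ and $p=cn^{-1/3}$ with fixed $0<c<1/4$. Whp no spanning tree activates $G(n,p)$. Hence $p_3=\Theta(n^{-1/3})$.

We do not remove the logarithmic gap for $s\ge4$, and we do not treat hypergraphs.

Theorem 1.1(b) comes from a deterministic statement. Call $G$ *rich* if every two vertices have a $K_d$ in their common neighbourhood. A rich graph percolates.

**Theorem 1.3.** There is a constant $C_s$ such that the following holds for every integer $\lambda\geq1$. Let $G$ be rich and stable, and suppose that
$$e(G[X])\le (s-1/\lambda)|X|\qquad\text{whenever }|X|\le C_s\lambda^{3s+2}.\tag{1}$$
Then $G$ is contained in a graph $B$ on the same vertex set that has clique number at most $s^2\lambda$ and in which no non-edge completes a $K_{s+2}$.

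### Outline

Section 2 shows that a rich stable graph is built by closing steps and by gluing along copies of $K_d$. We then study cycles in the incidence graph of $d$-cliques and $(d+1)$-cliques. A rank inequality shows that filling such a cycle takes about two copies of $K_s$ per vertex. Each copy costs one edge beyond the $d$ edges per vertex needed to percolate. So a filling has about $d+2=s$ edges per vertex, which explains the exponent.

Condition (1) therefore excludes fillings of intermediate size. A local-to-global argument, repeated at each step of the construction, excludes large ones. Along the way we complete certain small dense sets to cliques, and this produces $B$.

The use of stresses goes back to Kalai [15]. Local-to-global arguments in the sense of Gromov [13] were brought to this problem in [8]. Dubin and Peled [10] recently proved a decomposition theorem for minimum weakly saturated graphs, which is closely related to our Proposition 2.1. Our proof does not use it.

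We write $X+v$ and $X-v$ for adding and removing an element. A *cycle* of a graph means an element of its cycle space over $\mathbb F_2$, and $\|\gamma\|$ is its number of edges. Walks are added as edge sets modulo 2.

## 2. Stresses and constructible graphs

Let $V=V(G)$, and let $V^+$ consist of $V$ and three *dummy* vertices, which belong to no subgraph of $G$. For $v\in V^+$ take a vector $q_v=(q_{v,1},\dots,q_{v,d+1})$ of independent indeterminates. We work over the field $\mathbb K=\mathbb F_2(q_{v,j})$.

A function $f:V^+\to\mathbb K$ is *linear on $X$* if there is a linear functional $\phi$ with $f(v)=\phi(q_v)$ for all $v\in X$. Let $W_X$ be the space of vectors $w$ supported in $X$ with $\sum_v w(v)q_v=0$. Then $f$ is linear on $X$ exactly when it is orthogonal to $W_X$.

For $|X|\ge d+1$ we have $\dim W_X=r(X):=|X|-d-1$, and $W_X=0$ for smaller $X$. Also
$$W_{X\cup Y}=W_X+W_Y\quad\text{if }|X\cap Y|\ge d+1.\tag{2}$$
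For an $s$-set $\sigma$, the space $W_\sigma$ is spanned by a vector $w_\sigma$ whose support is $\sigma$.

Let $\Sigma_X$ be the space of symmetric matrices with all columns in $W_X$. For $|X|\geq d+1$ its dimension is $\binom{r(X)+1}2=\binom{|X|}2-t(|X|)$. The *stress space* $Z(A)$ of a graph $A$ consists of the matrices in $\Sigma_{V(A)}$ that vanish at all non-edges of $A$.

Adding an edge raises $\dim Z(A)$ by at most one. A closing step with clique $\sigma$ raises it by exactly one, the new stress being $w_\sigma w_\sigma^{\mathsf T}$. Hence
$$\dim Z(A)=e(A)-t(|V(A)|)\quad\text{if $A$ percolates and }|V(A)|\ge d+1.\tag{3}$$
In particular, for each non-edge $e$ of such a graph, some stress of $A+e$ is nonzero at $e$. We also note that the union of two percolating graphs sharing at least $d$ vertices percolates.

*Constructible* graphs are defined recursively:

- $K_{d+1}$ is constructible.
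- The union of two constructible graphs is constructible if their vertex sets meet in exactly a $d$-clique of both. We call this *gluing*.
- A closing step preserves constructibility.

Constructible graphs percolate. Fix a construction of $A$, call the $s$-cliques chosen in its closing steps *used*, and let $u(X)$ count the used cliques inside $X$. The stresses $w_\sigma w_\sigma^{\mathsf T}$ of the used cliques are linearly independent. This follows by induction, since $\Sigma_X\cap\Sigma_Y=0$ when $|X\cap Y|=d$. So (3) gives
$$e(A[X])\ge t(|X|)+u(X)\quad\text{if $A[X]$ percolates and }|X|\ge d+1.\tag{4}$$

**Proposition 2.1.** Every rich stable graph $G$ is constructible.

*Proof.* Let $H$ have $t(|V|)$ edges and activate $G$. Then $H$ percolates, so $Z(H)=0$ by (3). We run the closing steps from $H$ to $G$. For the current graph $A$ we maintain a family of vertex sets, called *bodies*, with four properties:

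- (B1) Two bodies share at most $d$ vertices.
- (B2) $A[S]$ is constructible for each body $S$.
- (B3) The sum of the spaces $W_S$ is direct.
- (B4) $Z(A)=\sum_S Z(A[S])$.

Initially there are no bodies. Let $\bar A$ be obtained from $A$ by completing every body to a clique.

For a non-edge $e$ of $A$ inside a body $S$, choose $\Omega_{e,S}\in Z(A[S]+e)$ with value 1 at $e$. Subtracting multiples of these matrices shows that $Z(\bar A)=\bigoplus_S\Sigma_S$. By (B3), if a column of a sum $\sum_S\Omega_S$ with $\Omega_S\in\Sigma_S$ vanishes, then it vanishes in each summand. Therefore
$$Z(\bar A[X])=\bigoplus_S\Sigma_{S\cap X}\quad\text{for all }X\subseteq V.\tag{5}$$

A non-edge $e$ of $A$ lies in at most one body. Indeed, if it lay in both $S$ and $S'$, then $\Omega_{e,S}-\Omega_{e,S'}\in Z(A)$. Then (B3) and (B4) would give $\Omega_{e,S}\in Z(A[S])$, which is false.

**Claim.** If $\sigma$ is an $s$-set and $w_\sigma\in\sum_SW_S$, then $\sigma$ lies in a body.

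Write $a_0+a_1+\dots+a_m=0$, where $a_0=w_\sigma$ and $0\ne a_i\in W_{S_i}$ for distinct bodies $S_1,\dots,S_m$. Put $S_0=\sigma$ and $X=S_1\cup\dots\cup S_m\supseteq\sigma$.

We first show that $W_X=\bigoplus_{i\ge1}W_{S_i}$. Let $f$ be linear on each of $S_1,\dots,S_m$. It is orthogonal to $a_0$, so it is also linear on $S_0$. Write $f(v)=\phi_i(q_v)$ on $S_i$. Apply $\partial=\partial/\partial q_{u,j}$ to the identity $\sum_va_i(v)q_v=0$, and then apply $\phi_i$. With $e_j$ the $j$th unit vector, this gives
$$\sum_v(\partial a_i(v))f(v)+a_i(u)\phi_i(e_j)=0 .$$
Summing over $i$ yields $\sum_i\phi_i(e_j)a_i=0$ for every $j$. Since $a_1,\dots,a_m$ are independent, all the $\phi_i$ are equal. Thus $f$ is linear on $X$, as required.

Next let
$$\mathcal R_0=\mathbb K[\xi_v:v\in X]\big/(\xi_u\xi_v: uv\text{ a non-edge of }\bar A[X])$$
be the Stanley–Reisner ring of the clique complex of $\bar A[X]$. Put $\theta_j=\sum_{v\in X}q_{v,j}\xi_v$ and $\mathcal R_j=\mathcal R_0/(\theta_1,\dots,\theta_j)$.

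The ring $\mathcal R_{d+1}$ is the polynomial ring on $W_X$ modulo a space of quadrics. Under the pairing $\langle\xi_u\xi_v,\Omega\rangle=\Omega_{uv}$, this space is the annihilator of $Z(\bar A[X])$, which equals $\bigoplus_{i\geq1}\Sigma_{S_i}$ by (5). In coordinates adapted to $W_X=\bigoplus W_{S_i}$, the space is therefore spanned by the products of two coordinates from different summands. So $\mathcal R_{d+1}$ is reduced and has positive dimension, and hence has positive depth.

We lift this by the standard argument known as Sally's machine. Suppose $\mathcal R_j$ has positive depth, and let $I$ be the largest ideal of finite length in $\mathcal R_{j-1}$. The coefficients of $\theta_j$ are independent indeterminates over a field of definition of $\mathcal R_{j-1}$. So $\theta_j$ lies in no associated prime other than the irrelevant ideal, and it is a non-zerodivisor on $\mathcal R_{j-1}/I$. The image of $I$ in $\mathcal R_j$ is zero. It follows that $I=\theta_jI$, so $I=0$. Thus $\operatorname{depth}\mathcal R_{j-1}=\operatorname{depth}\mathcal R_j+1$, and we obtain $\operatorname{depth}\mathcal R_0\ge s$.

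If a Stanley–Reisner ring has depth at least $s$, then the $(s-1)$-skeleton of the complex is Cohen–Macaulay [7, §5.1], and hence pure and strongly connected [5, §11]. So every vertex of $\bar A[X]$ is in an $s$-clique, and any two $s$-cliques are joined by a chain of $s$-cliques in which consecutive members share $d+1$ vertices.

For each $s$-clique $\rho$, the rank-one matrix $w_\rho w_\rho^{\mathsf T}$ lies in a single summand of (5), so $\rho$ lies in a body. By (B1) it is always the same body. This proves the Claim.

*Merging.* Two bodies $S_1,S_2$ that meet in a $d$-set $\tau$ may be replaced by their union. To see this, take any $x\in S_1\setminus\tau$ and $y\in S_2\setminus\tau$, and let $\sigma=\tau+x+y$. By (B1), $\sigma$ is in no body, so $w_\sigma\notin\sum_SW_S$. Counting dimensions gives $W_{S_1\cup S_2}=W_{S_1}\oplus W_{S_2}\oplus W_\sigma$, and (B3) persists.

Moreover $xy\notin\bar A$, since otherwise $w_\sigma w_\sigma^{\mathsf T}\in Z(\bar A)$, contrary to (5). So no third body meets both $S_1\setminus\tau$ and $S_2\setminus\tau$, and (B1) persists. The set $\tau$ is a clique of $A$, because no non-edge lies in two bodies. Thus $A[S_1\cup S_2]$ is a gluing, which gives (B2). Property (B4) is unaffected.

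*Conclusion.* Suppose $\sigma$ is an $s$-set and $\sigma-x$, $\sigma-y$ are cliques of $A$ for distinct $x,y\in\sigma$. We can arrange that $\sigma$ lies in a body: make each of the two cliques a body unless it already lies in one, and merge if necessary.

We do this before each closing step. The new edge then lies in exactly one body, and (B1)–(B4) persist. Once $A=G$, richness lets us do the same for every pair $x,y$, after which $\bar A$ is complete. By (5) every $s$-set now lies in a body, and by (B1) this body is $V$. ∎

## 3. A cutting lemma

The next lemma is a version of the argument that a subquadratic isoperimetric inequality forces shortcuts [13, 6].

**Lemma 3.1.** Let $c,\Delta\ge1$ and $0<\eta\le1$, and put $L=720\Delta^2c/\eta^2$. Let $\Gamma$ be a graph with a family of connected subgraphs, called *tiles*, of diameter at most $\Delta$. Suppose every cycle $\beta$ is a sum of at most $c\|\beta\|$ cycles, each inside a tile. Then every cycle $\beta$ is a sum of cycles $\beta_i$ with
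$$\|\beta_i\|\le L,\qquad\sum_i\|\beta_i\|\le(1+\eta)\|\beta\| .$$

*Proof.* Take a closed walk of length $\ell>L$ and divide it into consecutive arcs $P_1,\dots,P_4$ of length at least $\ell/5$. Put
$$m=\min\{\operatorname{dist}(P_1,P_3),\operatorname{dist}(P_2,P_4)\},\quad f=\operatorname{dist}(\cdot,P_1),\quad g=\operatorname{dist}(\cdot,P_2).$$
For $0\le i,j<m$, let $E_{ij}$ be the set of edges $uv$ with $f(u)=i$, $f(v)=i+1$ and $g(u)\le j$. The arc $P_2$ uses $E_{ij}$ an odd number of times, and the other arcs avoid it.

Write the walk as a sum of at most $c\ell$ tile cycles. One of them meets $E_{ij}$ in an odd number of edges. On its tile, $f$ takes the values $i$ and $i+1$. Also $g$ takes both a value $\le j$ and a value $>j$, since otherwise $E_{ij}$ restricts to a cut or to the empty set. Each tile therefore serves at most $\Delta^2$ pairs $(i,j)$, so $m\le\Delta\sqrt{c\ell}<\ell/5$.

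Cut along a shortest path between two opposite arcs. This writes the walk as a sum of two shorter closed walks, of lengths $\ell_1+m$ and $\ell_2+m$, where $\ell_1+\ell_2=\ell$ and $\ell_1,\ell_2\ge\ell/5$.

Put $c'=12\Delta\sqrt c$. We claim that a closed walk of length $\ell\ge L/5$ is a sum of closed walks of length at most $L$, with total length at most $(1+\eta)\ell-c'\sqrt\ell$. For $\ell\le L$ this holds because $\eta\ell\ge c'\sqrt\ell$. For $\ell>L$ we have $\sqrt{\ell_1}+\sqrt{\ell_2}\ge\frac43\sqrt\ell$, so induction bounds the total by
$$(1+\eta)\ell+4m-\tfrac43c'\sqrt\ell\le(1+\eta)\ell-c'\sqrt\ell .$$
Finally, split $\beta$ into edge-disjoint closed walks and apply the claim to those longer than $L$. ∎

## 4. Gallery graphs

The *gallery graph* $\Gamma(B)$ of a graph $B$ has the $d$-cliques and $(d+1)$-cliques of $B$ as its *nodes*. Its edges are the *flags* $(\tau,\kappa)$, where $\tau\subset\kappa$, $|\tau|=d$ and $|\kappa|=d+1$. For a set $X$, we write $\Gamma(X)$ for the gallery graph of the complete graph on $X$. It is connected and has diameter at most $2s$.

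For distinct $x,y\in V^+$ define a map $\pi_{xy}$ on nodes. It sends every node containing $x$ to a new node $x^*$, sends every other node containing $y$ to a new node $y^*$, and fixes the rest. Let $\Gamma^{xy}(B)$ be the image of $\Gamma(B)$, with loops deleted and parallel edges identified. Then $\pi_{xy}$ acts linearly on edge sets and sends cycles to cycles. If $x,y$ are dummies and $V(B)\subseteq V$, then $\Gamma^{xy}(B)=\Gamma(B)$.

Call a flag $(\tau,\kappa)$ *ordinary* if $x,y\notin\tau$. Distinct ordinary flags have distinct images, and we identify them with their images. Every other flag is collapsed or sent to the *special edge* $x^*y^*$. An ordinary flag $(\tau,\kappa)$ belongs to $\Gamma^{xy}(X)$ exactly when $\kappa\subseteq X$. For $|X|\geq d+1$, the special edge belongs to it exactly when $x,y\in X$.

For a $(d+1)$-set $\kappa$ and $f:V^+\to\mathbb K$, let $f_\kappa$ be $f$ minus the linear function that agrees with $f$ on $\kappa$. To a cycle $\gamma$ of $\Gamma^{xy}(V^+)$ we attach the bilinear form
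$$\Omega_\gamma(f,g)=\sum_{(\tau,\kappa)\in\gamma\text{ ordinary}}f_{\tau+x}(y)\,g_\kappa(x),$$
which we also regard as a matrix. It is additive in $\gamma$.

**Lemma 4.1.**

- (a) $\Omega_\gamma$ is symmetric.
- (b) Suppose that for each $\tau$ the function $g$ is linear on $\bigcup\{\kappa:(\tau,\kappa)\in\gamma\text{ ordinary}\}$. Then $g\in\ker\Omega_\gamma$. In particular, $\Omega_\gamma\in\Sigma_X$ if $\gamma\subseteq\Gamma^{xy}(X)$.
- (c) If $\gamma\ne0$, then $\Omega_\gamma\ne0$.

*Proof.* (a) Write $f\wedge g=f(x)g(y)+f(y)g(x)$. For an ordinary flag $(\tau,\kappa)$, both $f_{\tau+x}-f_\kappa$ and $g_{\tau+x}-g_\kappa$ are linear functions vanishing on $\tau$. They are proportional, so their wedge is zero. Expanding gives
$$f_{\tau+x}(y)g_\kappa(x)+g_{\tau+x}(y)f_\kappa(x)=f_\kappa\wedge g_\kappa .$$
The right side vanishes if $\kappa$ contains $x$ or $y$. Every other $\kappa$ lies in an even number of flags of $\gamma$. Summing proves (a).

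(b) For fixed $\tau$, the function $g_\kappa$ is the same for all ordinary flags $(\tau,\kappa)\in\gamma$, and their number is even.

(c) Let $[\kappa]$ be the determinant of $(q_v)_{v\in\kappa}$. These determinants are distinct irreducible polynomials. By Cramer's rule, for $\{0,1\}$-valued $f,g$ the term indexed by $(\tau,\kappa)$ has denominator $[\tau+x][\kappa]$.

Some $\tau$ lies in at least two ordinary flags of $\gamma$, so $\gamma$ contains an ordinary flag $(\kappa_0-b,\kappa_0)$ with $x\notin\kappa_0$. Let $I\ni b$ be the set of $c\in\kappa_0$ for which $(\kappa_0-c,\kappa_0)$ is an ordinary flag of $\gamma$. Take $g=\mathbf 1_b$. The terms with $[\kappa_0]$ in the denominator sum to
$$\frac{[\kappa_0-b+x]}{[\kappa_0]}\,F,\qquad F=\sum_{c\in I}f_{\kappa_0-c+x}(y).$$
It suffices to find an indicator function $f$ for which $F$ is nonzero modulo $[\kappa_0]$, since then $\Omega_\gamma(f,g)$ has a pole.

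If $y\in\kappa_0$, then $I=\{y\}$, and $f=\mathbf 1_y$ gives $F=1$. Otherwise take $a\in\kappa_0-b$ and $f=\mathbf 1_a$. Then
$$F=\sum_{c\in I\setminus\{a\}}\frac{[\kappa_0-a-c+x+y]}{[\kappa_0-c+x]} .$$
Substituting $q_y=q_b$ leaves only $[\kappa_0-a+x]/[\kappa_0-b+x]$, which is nonzero modulo $[\kappa_0]$. ∎

## 5. Proof of Theorem 1.3

Define
$$R=s^2\lambda,\quad D=R^{d+1},\quad\alpha=sR,\quad\eta=\frac1{2\alpha D},$$
$$L=\frac{720(2s)^2\cdot4\alpha}{\eta^2},\quad N=4\alpha L,\quad M=(D+1)N.$$
Then $MR=O_s(\lambda^{3s+2})$, and we choose $C_s$ so that (1) covers all $|X|\le MR$. If $|X|\le R$, then $\Gamma^{xy}(X)$ has at most $D$ edges. Throughout this section, $A$ is a constructible subgraph of $G$ with a fixed construction.

**Lemma 5.1.** Let $b\ge1$ and $s\le|X|\le MR$. Suppose $A[X]$ percolates and $u(X)\ge2r(X)-b-1$. Then $|X|\le Rb$ and $u(X)\le\alpha b$.

*Proof.* By (4), $e(A[X])\ge s|X|-\binom{s+1}2-b$. By (1), $|X|\le\lambda\big(\binom{s+1}2+b\big)\le Rb$. Finally, $u(X)\le e(A[X])\le s|X|$. ∎

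### 5.1 Cells and small fillings

Put $\mu(Q)=2r(Q)-1$. For a family $\mathcal F$ of sets of size at least $s$, define
$$\delta(\mathcal F)=2r\Big(\bigcup\mathcal F\Big)-\sum_{Q\in\mathcal F}\mu(Q).$$
Join two members of $\mathcal F$ if they share at least $d+1$ vertices, and call $\mathcal F$ *connected* if the resulting graph is connected. Call $\mathcal F$ *mergeable* if it is connected, $2\le|\mathcal F|\le M$ and $\delta(\mathcal F)\le1$.

A *cell family* for $A$ is a family $\mathcal Q$ of subsets of $V(A)$, called *cells*, such that:

- (P1) Each cell $Q$ has $s\le|Q|\le R$ and $u(Q)\ge\mu(Q)$, and $A[Q]$ percolates.
- (P2) No subfamily of $\mathcal Q$ is mergeable.

Two sets sharing at least $s$ vertices have $\delta\le0$. So **two cells share at most $d+1$ vertices**, and no used clique lies in two cells.

Fix distinct $x,y\in V^+$. A *filling* of a cycle $\gamma$ is an expression $\gamma=\sum_{Q\in\mathcal Q}\gamma_Q$, where $\gamma_Q$ is a cycle of $\Gamma^{xy}(Q)$. It *uses* the cells with $\gamma_Q\ne0$.

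For $z\in V^+$, call an ordinary flag $(\tau,\kappa)$ *$z$-far* if $z\notin\kappa$ and no cell contains $\kappa+z$. Let $b_z(\gamma)$ count the $z$-far flags of $\gamma$. If $z$ is a dummy, every ordinary flag of a cycle with a filling is $z$-far.

**Lemma 5.2.** If a filling of $\gamma$ uses at most $N$ cells, then at most $\alpha b_z(\gamma)$ of these cells avoid $z$.

*Proof.* Deleting the terms with $z\in Q$ does not change $b_z$. Split the remaining cells of the filling into connected components. Different components have no ordinary flag in common, so $b_z$ is additive over them. We may therefore assume that the filling uses a nonempty connected family $\mathcal N$ whose union $X$ avoids $z$. Put $b=b_z(\gamma)$.

*First we show that $\delta(\mathcal N)\le\operatorname{rank}\Omega_\gamma$.* By Lemma 4.1, for $Q\in\mathcal N$ the matrix $\Omega_{\gamma_Q}$ is symmetric, and its column space $U_Q\subseteq W_Q$ has dimension $k_Q\ge1$. Put $U=\sum U_Q$.

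We can write $\Omega_\gamma=\Phi\Lambda\Phi^{\mathsf T}$, where the columns of $\Phi$ list bases of the spaces $U_Q$, and $\Lambda$ is block diagonal and invertible. Sylvester's rank inequality gives
$$\operatorname{rank}\Omega_\gamma\ge2\dim U-\sum k_Q .$$
By (2), $W_X=\sum W_Q$, so $r(X)\le\dim U+\sum(r(Q)-k_Q)$. Hence
$$2r(X)\le\operatorname{rank}\Omega_\gamma+\sum\big(2r(Q)-k_Q\big)\le\operatorname{rank}\Omega_\gamma+\sum\mu(Q).$$

*Next we bound the rank.* For each ordinary flag $(\tau,\kappa)$ of $\gamma$ that is not $z$-far, choose a cell containing $\kappa+z$. Let $\mathcal J$ be the set of chosen cells. For $Q\in\mathcal J$ put $T_Q=Q\cap(X+z)$ and $j_Q=r(T_Q)\ge1$. The family $\mathcal F=\mathcal N\cup\mathcal J$ is connected and has at most $N+DN=M$ members.

Require a function $g$ to be linear on each $T_Q$, and on $\kappa+z$ for each $z$-far flag $(\tau,\kappa)$ of $\gamma$. These are at most $b+\sum j_Q$ linear conditions. Such a $g$ is linear on $\kappa+z$ for every ordinary flag $(\tau,\kappa)$ of $\gamma$, and the linear function involved is determined by the values on $\tau+z$. By Lemma 4.1(b), $g\in\ker\Omega_\gamma$.

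The function $\mathbf 1_z$ is also in the kernel, because it vanishes on $X$. If $\gamma\neq0$, it violates the conditions above, so
$$\operatorname{rank}\Omega_\gamma\le b-1+\sum j_Q .$$
Adding $\mathcal J$ to $\mathcal N$ adds at most $1+\sum(r(Q)-j_Q)$ vertices. Therefore
$$\delta(\mathcal F)\le\delta(\mathcal N)+2+\sum_{Q\in\mathcal J}(1-2j_Q)\le b+1 .$$
If $\gamma=0$, then $\mathcal F=\mathcal N$ and $\delta(\mathcal F)\le0$, so again $\delta(\mathcal F)\le b+1$.

Suppose $b=0$. Then $|\mathcal F|\ge2$, because $\mathcal J\neq\emptyset$ if $\gamma\ne0$, and $|\mathcal N|\ge2$ if $\gamma=0$. So $\mathcal F$ is mergeable, contrary to (P2). Thus $b\ge1$, and Lemma 5.1 applied to $\bigcup\mathcal F$ gives $|\mathcal N|\le u(\bigcup\mathcal F)\le\alpha b$. ∎

### 5.2 The induction

**Proposition 5.3.** Every constructible subgraph $A$ of $G$ has a cell family $\mathcal Q$ such that the graph $B$, obtained from $A$ by completing every cell to a clique, has the following properties.

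- (P3) Every clique of $B$ with at least $s$ vertices lies in a cell.
- (P4) Every clique $T$ of $B$ with $1\le|T|\le d$ lies in a $(d+1)$-clique, and the nodes containing $T$ induce a connected subgraph of $\Gamma(B)$.
- (P5) For all distinct $x,y\in V^+$, every cycle $\gamma$ of $\Gamma^{xy}(B)$ has a unique filling. The number of cells it uses is at most $4\alpha$ times the number of ordinary flags of $\gamma$.

This implies Theorem 1.3. By Proposition 2.1 we may take $A=G$. By (P1) and (P3), $B$ has clique number at most $R$. If $\rho$ is an $s$-set and both $\rho+x$ and $\rho+y$ are cliques of $B$, then they lie in cells sharing $s$ vertices. These cells coincide, so $xy\in B$.

*Proof of Proposition 5.3.* We follow the construction of $A$. For $K_{d+1}$ take no cells. Each graph $\Gamma^{xy}(K_{d+1})$ is a tree, so all the properties hold.

For a gluing along a $d$-clique $\tau$, take the union of the two cell families. A clique, or a connected family of cells, lies on one side. This gives (P1)–(P3), and (P4) holds because the two gallery graphs share the node $\tau$. The two graphs $\Gamma^{xy}$ meet in a single node, or in the special edge if $x,y\in\tau$. So a cycle is uniquely a sum of one cycle from each side, and these two cycles partition its ordinary flags. This gives (P5).

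It remains to treat a closing step $A'=A+v_1v_2$ with used clique $\sigma$. Let $\mathcal Q$ and $B$ be given for $A$. If $v_1v_2\in B$, we keep them. So assume $v_1v_2\notin B$.

**Step 1: the new cell.** Start with $S_0=\sigma$. Given $S_i$, put
$$\mathcal Q_i=\{S_i\}\cup\{Q\in\mathcal Q:Q\not\subseteq S_i\}.$$
If $\mathcal Q_i$ has a mergeable subfamily, that subfamily contains $S_i$ by (P2). Let $S_{i+1}\supsetneq S_i$ be its union.

We claim that $A'[S_i]$ percolates, that $|S_i|\le R$, and that
$$u(S_i)\ge1+\sum_{Q\in\mathcal Q,\ Q\subseteq S_i}\mu(Q)\ge\mu(S_i).$$
Percolation follows from connectedness of the subfamilies. The first inequality counts $\sigma$ and the used cliques in the old cells. The second passes from $S_i$ to $S_{i+1}$ because $\delta\le1$. Since $|S_{i+1}|\le MR$, Lemma 5.1 with $b=1$ then gives $|S_{i+1}|\le R$.

The process stops at a set $S$ and a cell family $\mathcal Q'\ni S$ for $A'$. The corresponding graph $B'$ is $B$ with $S$ completed to a clique.

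From now on, fillings and $b_z$ refer to $\mathcal Q'$ unless we say "old". Every cycle of $\Gamma^{xy}(B)$ has a filling, obtained from its old filling by grouping the terms with $Q\subseteq S$.

**Step 2: fillings are unique.** Suppose $\sum_{Q\in\mathcal Q'}\gamma_Q=0$. Then $\gamma_S=\sum_{Q\ne S}\gamma_Q$ is the old filling of a cycle with at most $D$ edges. By (P5), the relation uses at most $4\alpha D+1\le N$ cells. Lemma 5.2 with a dummy $z$ shows that it uses none.

For a cycle $\gamma$ that has a filling, we can now define $a_z(\gamma)$ as the number of cells it uses that avoid $z$. This function is subadditive.

**Step 3: the bound for fillings of any size.** For all distinct $x,y$, all $z$, and every cycle $\gamma$ that has a filling,
$$a_z(\gamma)\le4\alpha\,b_z(\gamma).\tag{6}$$

First let $\beta$ be a cycle of $\Gamma^{xy}(B)$. By (P5), Lemma 3.1 applies with the old cells as tiles, $c=4\alpha$ and $\Delta=2s$. It gives $\beta=\sum\beta_i$, where the filling of each $\beta_i$ uses at most $4\alpha L=N$ cells. Together the $\beta_i$ contain every edge of $\beta$ and at most $\eta\|\beta\|$ further edges, counted with multiplicity. Lemma 5.2 gives
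$$a_z(\beta)\le\alpha\big(b_z(\beta)+\eta\|\beta\|\big).$$

To prove (6), we may delete the terms with $z\in Q$ from the filling of $\gamma$. Write $a=a_z(\gamma)$ and $b=b_z(\gamma)$, and apply the last bound to $\beta=\gamma+\gamma_S$. Since $\|\beta\|\le Da$ and $b_z(\beta)\le b+D$,
$$a\le1+\alpha b+\alpha D+a/2 .$$
If $a>4\alpha b$, this forces $a\le4\alpha D+4\le N$. Lemma 5.2 then gives $a\le\alpha b$, a contradiction.

**Step 4: $\Gamma(B[S])$ is connected, and every clique of $B[S]$ with at most $d$ vertices lies in a $(d+1)$-clique of $B[S]$.**

Let $\mathcal H$ be the component of $\Gamma(B[S])$ containing $\sigma-v_1$ and $\sigma-v_2$, and let $V_0$ be the union of its nodes. We first show that every clique $T$ of $B[V_0]$ with $1\le|T|\le d$ lies in a $(d+1)$-node of $\mathcal H$.

We use induction on $|T|$, the case $|T|=1$ being clear. Take distinct $x,y\in T$ and put $T'=T-x-y$. By induction, $\mathcal H$ has $(d+1)$-nodes $\kappa_x\supseteq T'+x$ and $\kappa_y\supseteq T'+y$. By (P4), there is a walk $\beta$ in $\Gamma(B)$ from $\kappa_x$ to $\kappa_y$, passing through a node that contains $T$, in which every node contains $T'+x$ or $T'+y$. There is also such a walk $\beta'$ in $\Gamma(S)$.

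Using a path from $\kappa_x$ to $\kappa_y$ in $\mathcal H$, we can write $\gamma=\beta+\beta'$ as a cycle of $\Gamma(B)$ plus a cycle of $\Gamma(S)$. So $\gamma$ has a filling $\sum\gamma_Q$ with respect to a pair of dummies. This filling has two properties.

- Every cell it uses contains $T'$. This follows from (6), since $b_z(\gamma)=0$ for $z\in T'$.
- Every flag $(\tau,\kappa)$ of every $\gamma_Q$ has $x\in\tau$ or $y\in\tau$. Indeed, the cycle $\pi_{xy}\gamma$ has no ordinary flags, so it is zero. By Step 2, each $\pi_{xy}\gamma_Q$ is zero.

Now consider
$$\beta''=\beta+\sum_{Q\ne S}\gamma_Q=\beta'+\gamma_S .$$
The two expressions show that $\beta''$ lies in $\Gamma(B[S])$. Its boundary is $\kappa_x+\kappa_y$, so it contains a path from $\kappa_x$ to $\kappa_y$, possibly trivial. This path lies in $\mathcal H$.

Every flag $(\tau,\kappa)$ of $\beta''$ has $T'\subseteq\kappa$. This is clear for flags of $\beta$. For a flag of $\gamma_Q$ with $Q\ne S$, it holds because $\kappa\cup T'\subseteq Q\cap S$ and $|Q\cap S|\le d+1$.

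Every $d$-node of the path contains $x$ or $y$. Since the path starts at a node containing $x$ and ends at one containing $y$, one of its $(d+1)$-nodes contains both. That node contains $T$, which completes the induction.

It follows that every $d$-clique and $(d+1)$-clique of $B[V_0]$ is a node of $\mathcal H$. So if an old cell $Q\subseteq S$ meets $V_0$ in at least $d+1$ vertices, then $\Gamma(Q)\subseteq\mathcal H$ and $Q\subseteq V_0$. The subfamilies merged in Step 1 are connected, so $S_i\subseteq V_0$ for all $i$. Hence $V_0=S$, which proves Step 4.

**Step 5: every clique of $B'$ is a clique of $B$ or a subset of $S$.**

Otherwise there are $x,y\in S$ and $z\notin S$ with $zx,zy\in B$ and $xy\notin B$. By (P4), $\Gamma(B)$ has a walk $\beta$ from a node containing $\{z,x\}$ to a node containing $\{z,y\}$, all of whose nodes contain $z$. Its image $\pi_{xy}\beta$ runs from $x^*$ to $y^*$. It avoids the special edge, because $xy\notin B$.

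Let $\gamma=\pi_{xy}\beta+x^*y^*$. By Step 4, $\pi_{xy}\mathcal H$ contains a path from $x^*$ to $y^*$. So $\gamma$ is a cycle of $\Gamma^{xy}(B)$ plus a cycle of $\Gamma^{xy}(S)$, and it has a filling.

Since $b_z(\gamma)=0$, every cell used contains $z$, by (6). One of the terms contains the special edge, so its cell contains $x$, $y$ and $z$. This cell is not $S$, so it is an old cell and $xy\in B$. This is a contradiction.

**Step 6: conclusion.** Step 5 gives (P3) for $B'$, and shows that $\Gamma(B')=\Gamma(B)\cup\Gamma(S)$. Property (P4) holds for $B$ and for the complete graph on $S$. If $T$ is a clique of both, Step 4 gives a common node containing $T$. So (P4) holds for $B'$.

For any $x,y$, Step 4 shows that all common nodes of $\Gamma^{xy}(B)$ and $\Gamma^{xy}(S)$ lie in their common connected subgraph $\pi_{xy}\mathcal H$. Hence every cycle of $\Gamma^{xy}(B')$ is a sum of a cycle from each, and so has a filling. Step 2, together with (6) for a dummy $z$, gives (P5). ∎

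## 6. Proof of Theorem 1.1(b)

Let $p_0=n^{-1/s}(\log n)^{-3s-5/2}$ and $G\sim G(n,p_0)$. Put $\lambda=\lceil\log n\rceil$ and $m=C_s\lambda^{3s+2}$.

The common neighbourhood of two vertices has about $np_0^2\ge p_0^{-d}n^{-o(1)}$ vertices. By the Chernoff and Janson inequalities and a union bound, $G$ is whp rich.

For $k\le m$ and $j=\lceil(s-1/\lambda)k\rceil\ge2k$, the expected number of $k$-sets spanning at least $j$ edges is at most
$$n^k(kp_0)^j\le\big(n(mp_0)^{s-1/\lambda}\big)^k=\big(O(1/\log n)\big)^k .$$
So (1) holds whp.

Balogh, Bollobás and Morris [3, Theorem 1] proved that for $h\ge4$ the threshold for $G(n,p)$ to percolate under $K_h$-closing steps is at most $n^{-1/\nu}\log n$, where $\nu=(\binom h2-2)/(h-2)$. For $h=s+2$ we have $\nu=\frac{s+3}2-\frac1s<s$. So whp the only graph on $V$ that contains $G$ and in which no non-edge completes a $K_{s+2}$ is $K_n$.

Since $s^2\lambda<n$, Theorem 1.3 shows that whp $G$ is not stable. Thus the threshold of [4] satisfies $p_s=\Omega(p_0)$. Every $p$ in Theorem 1.1(b) is therefore $o(p_s)$. ∎

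## 7. Proof of Theorem 1.1(a)

Being rich and stable is an increasing property. So it suffices to treat $p=\omega n^{-1/s}$ with $\omega\to\infty$ and $\omega\le\log n$. As above, $G\sim G(n,p)$ is whp rich, and so $\operatorname{wsat}(G,K_s)\ge t(n)$. Call a $k$-vertex graph *tight* if it is activated by a spanning subgraph with $t(k)$ edges. We show that $G$ is whp tight.

As in [4], we attach vertices along powers of paths. We use the theorem that, for fixed $i\ge2$, the graph $G(m,p)$ whp contains the $i$th power of a Hamilton path if $mp^i\to\infty$ [18, 14].

Put $U_0=V$. For $j=1,\dots,d-1$ choose $c_j\in U_{j-1}$, expose its neighbourhood, and put $U_j=U_{j-1}\cap N_G(c_j)$. Whp $|U_j|\sim np^j$. Let $G_j=G[U_j\cup\{c_1,\dots,c_j\}]$.

We have $|U_{d-1}|p^3\to\infty$. By the upper bound of [8] quoted in the introduction, whp a spanning tree activates $G[U_{d-1}]$ using triangles. This tree, together with all edges of $G_{d-1}$ at $c_1,\dots,c_{d-1}$, shows that $G_{d-1}$ is tight.

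Fix $1\le j\le d-1$. We show that whp tightness of $G_j$ implies tightness of $G_{j-1}$. Put
$$i=d-j+1\ge2,\qquad C=\{c_1,\dots,c_{j-1}\},\qquad Y=U_{j-1}\setminus(U_j+c_j).$$
Condition only on the edges at $c_1,\dots,c_j$, and split $U_j$ into halves $X_1,X_2$. Say that $v$ *attaches to* a set $X$ if $G[N_G(v)\cap X]$ has at least $i$ vertices and contains the $i$th power of a Hamilton path.

Let $Z$ be the set of $v\in Y$ that attach to $X_1$. Since $|X_1|p\sim\omega^sp^{-i}/2$, each $v\in Y$ is in $Z$ whp. By Markov's inequality, whp $|Z|\ge|Y|/2$. The set $Z$ is independent of the edges inside $X_2\cup Y$. Whp the following also hold.

1. Any two vertices of $U_j\cup Y$ have a $K_i$ in their common neighbourhood inside $X_1$, and another inside $X_2$. Any two vertices of $X_2\cup Y$ have one inside $Z$.
2. Every $v\in Y$ attaches to $Z$.

For (1), each of these common neighbourhoods has expected size at least $p^{-(i-1)}$. The Chernoff and Janson inequalities bound each failure probability by $e^{-\Omega(1/p)}$.

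For (2), whp all the sets $N_G(v)\cap Z$ have size at least $p^{-i-1}$. The random graph on such a set contains a union of $k=\lceil2\log_2n\rceil$ independent random graphs of density $p/k$. Each contains the required path power with probability at least $1/2$. So the failure probability for $v$ is at most $n^{-2}$.

Now add the vertices of $Y$ to $G_j$ one at a time, starting with those of $Z$. Give $v\in Z$ its edges to $C$ and to the first $i$ vertices of its path power in $X_1$. These are $d$ edges. Moving along the path activates all edges from $v$ to $X_1$. Any other edge from $v$ to an earlier vertex is then activated using $C$ and a $K_i$ in $X_1$.

For $v\in Y\setminus Z$, use $d$ edges in the same way to activate its edges to $Z$. Next activate its edges to $X_2$, using $C$ and cliques in $Z$. Finally activate its remaining edges to earlier vertices, using $C$ and cliques in $X_2$.

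Each vertex costs $d$ edges, so $G_{j-1}$ is tight. Hence $G=G_0$ is whp tight. ∎

## 8. Proof of Theorem 1.2

Let $p=cn^{-1/3}$ with $0<c<1/4$. A *patch* is a set of $a$ triangles whose boundaries are independent over $\mathbb F_2$ and sum to a simple cycle $\gamma$. Let $\ell=\|\gamma\|$, and let $k$ and $e$ be the numbers of vertices and edges of the patch.

**Counting patches.** Over each edge, pair up the sides of the triangles containing it, leaving one side unpaired if the edge is in $\gamma$. The pairing connects all the triangles. Otherwise its components would have nonzero, edge-disjoint boundaries inside the simple cycle $\gamma$.

Independence gives $e\ge k-1+a$, and counting sides gives $3a\ge2e-\ell$. Put $h=a+2+\ell$ and $j=h-2k$. Then
$$j\ge0,\qquad e\ge3k+j-\ell-3 .$$

Glue the triangles along a spanning tree of the pairing. This gives a triangulated $(a+2)$-gon. Traverse its boundary starting at a vertex of $\gamma$, and then traverse $\gamma$. We obtain a closed walk of length $h$ that visits all $k$ vertices and uses every edge an even number of times. The walk and the triangulation of the polygon determine the patch.

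The Füredi–Komlós bound [12], in the form of [2, Lemma 2.1.23], says that for $h>2k-2$ there are, up to relabelling, at most $2^hh^{3(h-2k+2)}$ closed walks of length $h$ on $k$ vertices that use each of their edges at least twice. There are at most $4^h$ triangulations. So the expected number of patches in $G(n,p)$ with given $a,\ell,k$ is at most
$$8^hh^{3j+6}n^kp^{3k+j-\ell-3}=(4c)^{3k}(8h^3p)^jh^6p^{-\ell-3}.$$
For $a\le\log^4n$ and large $n$, this is at most $(4c)^hh^6p^{-\ell-3}$.

Put $\alpha=C\log n$, with $C=C(c)$ large. By Markov's inequality, whp:

1. Every patch with $a\le\log^4n$ has $a\le\alpha\ell$.
2. At most $n^{7/3+o(1)}$ four-cycles bound a patch with $a\le\log^4n$.

**Local to global.** Suppose that (1) and (2) hold and that a spanning tree $A_0$ activates $G$ through $A_0\subset A_1\subset\cdots$. The boundaries of the first $i$ used triangles form a basis of the cycle space of $A_i$. Let $a(\gamma)$ be the number of triangles in the expansion of a cycle $\gamma$. If $\gamma$ is simple, these triangles form a patch.

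We show by induction that $a(\gamma)\le2\alpha\|\gamma\|$ for all cycles of $A_i$. Given this for $A_i$, every nonzero cycle of $A_{i+1}$ satisfies
$$a(\gamma)\le1+2\alpha(\|\gamma\|+1)\le4\alpha\|\gamma\| .$$
Lemma 3.1 with $\Delta=\eta=1$ then writes $\gamma$ as a sum of simple cycles of $A_{i+1}$, each of length $O(\log n)$, with total length at most $2\|\gamma\|$. Each of them has $a=O(\log^2n)$. So (1) applies to each, and summing gives $a(\gamma)\le2\alpha\|\gamma\|$.

Thus every four-cycle of $G$ bounds a patch with at most $8\alpha$ triangles. Whp $G$ has $\Theta(n^{8/3})$ four-cycles, which contradicts (2). Since $G$ is whp connected, it is stable only if a spanning tree activates it. Together with the upper bound of [8], this gives $p_3=\Theta(n^{-1/3})$. ∎
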